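\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\calH}{\mathcal{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ep}{\epsilon}
\newcommand{\Hiso}{\calH'_{\rm Iso}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Cone}{Cone}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Short saddle connections from first moments]
{The Poisson law for short saddle connections \\ from first moments}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Masur, Rafi and Randecker proved that on a random translation surface of large genus $g$, the saddle connections with length of order $1/g$ obey a Poisson law. We give a short proof of their theorem. It compares the effect of opening up a single zero with the expected number of short saddle connections. No higher moments are computed and no non-generic configurations have to be classified.
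\end{abstract}

\maketitle

\section{Introduction}

We give a short proof of the theorem of Masur--Rafi--Randecker \cite{MRR} on the shortest saddle connections of a random translation surface of large genus.

Write $\calH_g$ for the space of translation surfaces of genus $g$ and area $1$ whose $2g-2$ zeros are all simple. Dividing the Masur--Veech measure on $\calH_g$ by its total mass gives a probability measure $\PP_g$. For a translation surface $X$ of genus $g$, let $N_{g,[a,b]}(X)$ count the unoriented saddle connections of $X$ whose length lies in $[a/g,b/g]$.

\begin{theorem}[{\cite[Theorem 1.1]{MRR}}] \label{thm:main}
Let $[a_1,b_1],\dots,[a_k,b_k]\subseteq[0,\infty)$ be pairwise disjoint and set $\lambda_i=8\pi(b_i^2-a_i^2)$. For all $n_1,\dots,n_k\in\NN_0$,
\[
\lim_{g\to\infty}\PP_g\left(N_{g,[a_1,b_1]}=n_1,\dots,N_{g,[a_k,b_k]}=n_k\right)
=\prod_{i=1}^k\frac{\lambda_i^{n_i}e^{-\lambda_i}}{n_i!}.
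\]
Equivalently, the $k$ counts converge jointly in distribution to independent Poisson variables with means $\lambda_1,\dots,\lambda_k$.
\end{theorem}

Here is the idea for one interval, with count $N$ and limiting mean $\lambda$. Let $\EE_{g,K}$ be the expectation on the stratum where $K$ zeros are double and the others are simple. Opening up an isolated double zero creates one short saddle connection and leaves the others unchanged. For $0\leq f\leq 1$, this gives
\[
\EE_{g,K}\big(N f(N-1)\big)\geq\lambda\,\EE_{g,K+1}\big(f(N)\big)-o(1).
\]
It is only an inequality because we ignore every saddle connection that does not arise in this way. But the same inequality holds for $1-f$, and the two left-hand sides add up to $\EE_{g,K}(N)$, which is known to tend to $\lambda$. So both inequalities are equalities in the limit. Iterating this relation in $K$ produces the exponential series for the generating function of $N$.

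\subsection*{History and tools}

Theorem~\ref{thm:main} is the flat counterpart of a theorem of Mirzakhani--Petri \cite{MP} on hyperbolic surfaces, and both were proved with factorial moments. In \cite{MRR}, the moments are computed by collapsing several saddle connections at once. This is done on a generic subset of the stratum, and the main work is to show that the complement is small \cite[Propositions 6.2 and 6.4]{MRR}. That step needs estimates for short saddle connections sharing a zero, for homologous pairs and for short closed geodesics, as well as a second surgery which merges three zeros.

Fu--Sanchez \cite{FS} extended that argument to holonomy vectors. Cao--Martinez de la Rosa \cite{CM} recover the Poisson law from a more general result on clusters of zeros, using an axiomatic criterion of Rafi--Zorich (see \cite[Theorem 2.6]{CM}). Their proof also goes through a generic subset, collapsing and factorial moments.

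The proof below omits these three steps. The only exceptional event it has to estimate is that one given zero is an endpoint of a short saddle connection, and Markov's inequality suffices for this. We quote the asymptotics of volumes \cite{Agg20} and two estimates for Siegel--Veech constants \cite{Agg19,Ran}. All three are also inputs to \cite{MRR}, and we use none of the statements proved in that paper.

Several ingredients are borrowed. The surgery is the breaking up of a zero from \cite{KZ} and \cite[Sections 8.1 and 8.2]{EMZ}, in the slit form of \cite[Section 5]{MRR}. Opening up isolated double zeros to obtain a lower bound is also part of the proof of \cite[Lemma 7.1]{MRR}. The identity $\EE(Nf(N-1))=\lambda\,\EE(f(N))$, which characterizes the Poisson distribution, is the basis of the Chen--Stein method \cite{Chen,BHJ}. What we add is that the first moment turns the lower bound into an equality, and that the two sides of the identity may be taken on different strata.

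\subsection*{Outline of the paper}

Section~\ref{sec:criterion} contains the probabilistic part of the proof. Sections~\ref{sec:strata} and~\ref{sec:SV} state the quoted results on volumes and Siegel--Veech constants. The surgery is described in Section~\ref{sec:opening}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:spectrum}.

\section{A criterion for Poisson convergence} \label{sec:criterion}

Let $e_1,\dots,e_k$ be the standard basis of $\ZZ^k$. For a function $f$ on $\NN_0^k$, we read $n_if(n-e_i)$ as $0$ when $n_i=0$.

\begin{lemma} \label{lem:criterion}
Let $\lambda_1,\dots,\lambda_k\geq0$. For each $K\in\NN_0$ and each $g$ that is large enough in terms of $K$, consider a probability space with expectation $\EE_{g,K}$ and on it an integrable random vector $N=(N_1,\dots,N_k)$ with values in $\NN_0^k$. Suppose that for all fixed $K$ and $i$, as $g\to\infty$,
\begin{align}
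\EE_{g,K}(N_i)&\leq\lambda_i+o(1), \label{eq:upper}\\
\EE_{g,K}\big(N_if(N-e_i)\big)&\geq\lambda_i\,\EE_{g,K+1}\big(f(N)\big)-o(1), \label{eq:lower}
\end{align}
uniformly in $f\colon\NN_0^k\to[0,1]$. Then for $K=0$, the vector $N$ converges in distribution to a vector of independent Poisson variables with means $\lambda_1,\dots,\lambda_k$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:lower} to $1-f$ and subtract the result from \eqref{eq:upper}. This gives the reverse of \eqref{eq:lower}, so
\begin{equation} \label{eq:equality}
\EE_{g,K}\big(N_if(N-e_i)\big)=\lambda_i\,\EE_{g,K+1}\big(f(N)\big)+o(1).
\end{equation}
By linearity, \eqref{eq:equality} holds uniformly for complex-valued $f$ with $|f|\leq1$.

Fix $\zeta_1,\dots,\zeta_k$ on the unit circle. For $t\in[0,1]$, put
\[
f_t(n)=\prod_{i=1}^k(1-t+t\zeta_i)^{n_i},\qquad
G_K(t)=\EE_{g,K}\big(f_t(N)\big),\qquad
\Lambda=\sum_{i=1}^k\lambda_i(\zeta_i-1).
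\]
Then $|f_t|\leq1$, $f_0=1$ and $\partial_tf_t(n)=\sum_i(\zeta_i-1)\,n_if_t(n-e_i)$. Integrating in $t$, taking expectations and using \eqref{eq:equality}, we obtain
\[
G_K(t)=1+\Lambda\int_0^tG_{K+1}(s)\,ds+o(1),
\]
uniformly in $t$. We also have $e^{\Lambda t}=1+\Lambda\int_0^te^{\Lambda s}\,ds$ and $|e^{\Lambda t}|\leq 1$. Hence the differences $\Delta_K(t)=|G_K(t)-e^{\Lambda t}|$ satisfy
\[
\Delta_K(t)\leq|\Lambda|\int_0^t\Delta_{K+1}(s)\,ds+o(1)
\qquad\text{and}\qquad
\Delta_K(t)\leq2.
\]
Fix $J\in\NN$. The first inequality for $K=0,\dots,J-1$ and the second for $K=J$ give
\[
\limsup_{g\to\infty}\Delta_0(1)\leq\frac{2|\Lambda|^J}{J!}.
\]
As $J$ is arbitrary, $G_0(1)=\EE_{g,0}\big(\prod_i\zeta_i^{N_i}\big)$ tends to $\prod_ie^{\lambda_i(\zeta_i-1)}$. This is the characteristic function of the asserted limit, so L\'evy's continuity theorem finishes the proof.
\end{proof}

\section{Strata and their volumes} \label{sec:strata}

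We denote a translation surface $(X,\omega)$ simply by $X$, and the set of zeros of $\omega$ by $\Sigma_X$. In the flat metric, a zero of order $m$ is a cone point of angle $2\pi(m+1)$. A \emph{saddle connection} is a straight segment of positive length that meets $\Sigma_X$ exactly in its endpoints. It is a \emph{loop} if these coincide. The \emph{holonomy} of an oriented path is the integral of $\omega$ along it.

Consider the surfaces of genus $g\geq 2$ with labelled zeros of orders $m_1,\dots,m_\ell$. The group $H_1(X,\Sigma_X;\ZZ)$ is free of rank $d=2g+\ell-1$, and the holonomies of a basis are local coordinates on the space of these surfaces, the \emph{period coordinates}. Lebesgue measure on $\CC^d$ defines a measure $\mu$ which does not depend on the basis. The surfaces of area $1$ form the \emph{stratum} $\calH_g(m_1,\dots,m_\ell)$. For a measurable subset $V$ of the stratum, let $\Cone(V)=\{rX: X\in V,\ 0<r\leq1\}$, where $rX=(X,r\omega)$. The \emph{Masur--Veech measure} is given by
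\begin{equation} \label{eq:cone}
\Vol(V)=2d\cdot\mu(\Cone(V)),
\qquad\text{that is,}\qquad
\mathrm{d}\mu=r^{2d-1}\,\mathrm{d}r\,\mathrm{d}\!\Vol.
\end{equation}
It is finite \cite{Mas82,Vee82}. The surfaces with a non-trivial automorphism form a null set, so orbifold points do not affect any of the integrals below.

Aggarwal \cite[Theorem 1.4]{Agg20} proved that, with an absolute implied constant,
\begin{equation} \label{eq:volume}
\Vol\big(\calH_g(m_1,\dots,m_\ell)\big)=\frac{4+O(1/g)}{(m_1+1)\cdots(m_\ell+1)}.
\end{equation}

We only need the strata $\calH_{g,K}=\calH_g(2,\dots,2,1,\dots,1)$ with $K$ double zeros and $2g-2-2K$ simple zeros. In particular, $\calH_{g,0}=\calH_g$. We write $\PP_{g,K}$ and $\EE_{g,K}$ for probability and expectation with respect to the normalized measure on $\calH_{g,K}$. From now on, $K$ is fixed, $g$ is large in terms of $K$, and implied constants may depend on $K$. Then $\calH_{g,K}$ is connected \cite{KZ}, and \eqref{eq:volume} gives
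\begin{equation} \label{eq:ratio}
\lim_{g\to\infty}\frac{\Vol(\calH_{g,K+1})}{\Vol(\calH_{g,K})}=\frac43.
\end{equation}

\section{Siegel--Veech constants} \label{sec:SV}

Let $p$ and $q$ be labels of zeros in $\calH_{g,K}$, possibly equal, with orders $m_p,m_q\in\{1,2\}$. By the Siegel--Veech formula \cite{Vee98,EM}, there is a constant $c_{p,q}$ such that for all $0\leq s\leq t$,
\begin{equation} \label{eq:SV}
\EE_{g,K}\big(\#\{\text{saddle connections joining $p$ and $q$ with length in $[s,t]$}\}\big)=c_{p,q}\,\pi(t^2-s^2).
\end{equation}
We use the following two estimates as $g\to\infty$:
\begin{align}
c_{p,q}&=(m_p+1)(m_q+1)\big(1+O(1/g)\big)\qquad\text{for }p\neq q, \label{eq:distinct}\\
c_{p,p}&=O(1). \label{eq:loops}
\end{align}
The first is \cite[Theorem 1.2]{Agg19}, where all saddle connections from $p$ to $q$ are counted, homologous or not. The second is a weak form of \cite[Corollary 7.4]{Ran}, which treats loops of any multiplicity at a fixed zero. Homologous loops are counted only once there. This does not affect \eqref{eq:loops}, since at most three loops at $p$ can have a given holonomy.

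\begin{lemma} \label{lem:first}
Fix $K\in\NN_0$, $0\leq a\leq b$ and $R>0$. As $g\to\infty$,
\begin{enumerate}
\item[(i)] $\EE_{g,K}(N_{g,[a,b]})\to8\pi(b^2-a^2)$;
\item[(ii)] the probability in $\calH_{g,K}$ that the zero with a given label $z$ is an endpoint of a saddle connection of length at most $R/g$ tends to $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $2g^2+O(g)$ pairs $p<q$ of simple zeros, each with $c_{p,q}=4+O(1/g)$. The other $O(g)$ pairs $p\leq q$ have $c_{p,q}=O(1)$. So $\sum_{p\leq q}c_{p,q}=8g^2+O(g)$, and (i) follows from \eqref{eq:SV}. By Markov's inequality, the probability in (ii) is at most $\sum_qc_{z,q}\,\pi R^2/g^2=O(R^2/g)$.
\end{proof}

\section{Opening up a zero} \label{sec:opening}

Fix $\ep>0$ and write $\calH=\calH_{g,K}$ and $\calH'=\calH_{g,K+1}$. Fix the label $z$ of a double zero in $\calH'$, and let $\Hiso\subseteq\calH'$ be the set of surfaces on which every saddle connection with an endpoint at $z$ is longer than $6\ep$.

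For $Y\in\Hiso$, the open ball $D$ of radius $3\ep$ around $z$ is an embedded Euclidean cone of angle $6\pi$. Indeed, $D$ contains no other zero. If a growing ball around $z$ first touched itself at a radius $r<3\ep$, the two radii to the point of tangency would form a loop of length $2r<6\ep$. Thus $w(x)=\int_z^x\omega$ is a well-defined function on $D$, and $|w|$ is the distance to $z$.

Let $\Omega$ be the set of pairs $(Y,\sigma)$, where $Y\in\Hiso$ and $\sigma$ is a straight segment starting at $z$ with length $|\sigma|\in(0,\ep]$. We give $\Omega$ the measure obtained by integrating first over the endpoint of $\sigma$ with respect to flat area, and then over $Y$ with respect to $\Vol$. For labels $p<q$ of simple zeros in $\calH$, let $\widehat\calH_{p,q}$ be the set of pairs $(X,\gamma)$, where $X\in\calH$ and $\gamma$ is a saddle connection from $p$ to $q$. We give it the measure obtained by summing over $\gamma$ and integrating over $X$. Both measures are again called $\Vol$.

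Given $(Y,\sigma)\in\Omega$, let $\sigma'$ be the segment obtained by turning $\sigma$ counterclockwise around $z$ by $2\pi$. The two segments have the same holonomy $v$ and divide the angle at $z$ into sectors of angles $2\pi$ and $4\pi$. Cut along both segments and glue the left side of each to the right side of the other by a translation, see Figure~\ref{fig:opening}. The smaller sector closes up to a regular point, and the larger one closes up to a simple zero, which we label $p$. The far endpoints of $\sigma$ and $\sigma'$ merge into a simple zero, which we label $q$. The remaining zeros receive the remaining labels by a bijection that is fixed once and for all.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw[thick] (0,0) -- node[below left]{$\sigma$} (-55:1.4);
\draw[thick] (0,0) -- node[above left]{$\sigma'$} (55:1.4);
\fill (0,0) circle (2pt);
\draw[fill=white] (-55:1.4) circle (2pt);
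\draw[fill=white] (55:1.4) circle (2pt);
\node at (-0.25,0) {$z$};
\node at (-1,0) {$4\pi$};
\node at (0.7,0) {$2\pi$};
\draw[->] (2,0) -- (3.2,0);
\begin{scope}[xshift=4.3cm]
\draw[thick] (0,0) -- node[above]{$\gamma$} (1.6,0);
\draw[thick,dashed] (1.6,0) -- node[above]{$\gamma'$} (3.2,0);
\fill (0,0) circle (2pt) node[below=2pt]{$p$};
\fill (1.6,0) circle (2pt) node[below=2pt]{$q$};
\draw[fill=white] (3.2,0) circle (2pt);
\end{scope}
\end{tikzpicture}
\caption{The slits in $Y$ and the seams in $X$. Filled points are zeros.}
\label{fig:opening}
\end{figure}

The new surface $X$ is connected, since the complement of the arc $\sigma\cup\sigma'$ in $Y$ is connected. The area and the sum of the orders of the zeros are unchanged, so $X\in\calH$. The two seams are the two straight segments of holonomy $v$ that end at the simple zero $q$. One of them is a saddle connection $\gamma$ starting at $p$. The other one, $\gamma'$, starts at a regular point. We have defined a map
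\[
\Psi_{p,q}\colon\Omega\to\widehat\calH_{p,q},\qquad(Y,\sigma)\mapsto(X,\gamma),
\]
with $|\gamma|=|\sigma|$. We will not need to know its image.

\begin{lemma} \label{lem:opening}
The map $\Psi_{p,q}$ has the following properties.
\begin{enumerate}
\item[(i)] The saddle connections of length at most $\ep$ on $X$ are $\gamma$ and those of $Y$, the latter with unchanged lengths.
\item[(ii)] It is injective, and $\Vol(\Psi_{p,q}(E))=\Vol(E)$ for every measurable $E\subseteq\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The gluing only identifies points with the same value of $w$. Hence $w$ is also a primitive of $\omega$ on the region $D_X\subseteq X$ that replaces $D$. The only zeros in $D_X$ are $p$ and $q$, with $w(p)=0$ and $w(q)=v$. Let $\alpha$ be a saddle connection of length at most $\ep$ that meets $\gamma\cup\gamma'$. As $|w|\leq\ep$ on the seams, $\alpha$ stays in the part of $D_X$ where $|w|\leq2\ep$. Its holonomy is non-zero and is the difference of the values of $w$ at its endpoints. So, suitably oriented, $\alpha$ runs from $p$ to $q$ and has holonomy $v$. This forces $\alpha=\gamma$.

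The same argument shows that no saddle connection of length at most $\ep$ on $Y$ meets $\sigma\cup\sigma'$, because $D$ contains only one zero. The complements of $\sigma\cup\sigma'$ in $Y$ and of $\gamma\cup\gamma'$ in $X$ are the same translation surface, and (i) follows.

(ii) The pair $(X,\gamma)$ determines $\gamma'$. Cutting along $\gamma$ and $\gamma'$ and regluing crosswise restores $Y$ and the two slits, and the position of the sector of angle $2\pi$ tells which slit is $\sigma$. So the map is injective.

Let $d$ be the rank of $H_1(X,\Sigma_X;\ZZ)$. Represent a basis $\beta_1,\dots,\beta_{d-1}$ of $H_1(Y,\Sigma_Y;\ZZ)$ by paths that avoid the arc $\sigma\cup\sigma'$, except that they may start or end at $z$ inside the sector of angle $4\pi$. These paths persist in $X$ with the same holonomies and with $p$ in place of $z$. Contracting the arc $\sigma\cup\sigma'$ in $Y$ and the arc $\gamma\cup\gamma'$ in $X$ gives the same topological surface, so
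\[
H_1(X,\Sigma_X;\ZZ)/\ZZ\gamma\;\cong\;H_1(X,\Sigma_X\cup\gamma\cup\gamma';\ZZ)\;\cong\;H_1(Y,\Sigma_Y;\ZZ).
\]
Therefore $\beta_1,\dots,\beta_{d-1},\gamma$ is a basis of $H_1(X,\Sigma_X;\ZZ)$, and the period coordinates of $X$ are those of $Y$ followed by $v$.

Now extend the map to surfaces of any area by $(rY,r\sigma)\mapsto(rX,r\gamma)$. The extension is injective, and in the coordinates above it is locally the identity of $\CC^{d-1}\times\CC$. So it preserves Lebesgue measure. Scaling by $r$ multiplies the area element of $v$ by $r^2$. Using \eqref{eq:cone} in both strata, we conclude that
\[
\Vol(\Psi_{p,q}(E))=2d\int_0^1r^{2(d-1)-1}\cdot r^2\,\mathrm{d}r\cdot\Vol(E)=\Vol(E). \qedhere
\]
\end{proof}

\section{The length spectrum} \label{sec:spectrum}

Take intervals $[a_i,b_i]$ and means $\lambda_i$ as in Theorem~\ref{thm:main}. On each stratum $\calH_{g,K}$, let $N_i=N_{g,[a_i,b_i]}$ and $N=(N_1,\dots,N_k)$.

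\begin{proposition} \label{prop:lower}
For fixed $K$ and $i$, as $g\to\infty$ and uniformly in $f\colon\NN_0^k\to[0,1]$,
\[
\EE_{g,K}\big(N_if(N-e_i)\big)\geq\lambda_i\,\EE_{g,K+1}\big(f(N)\big)-o(1).
\]
\end{proposition}

\begin{proof}
Fix $B>\max_jb_j$ and use the notation of Section~\ref{sec:opening} with $\ep=B/g$. For $X\in\calH$, we have
\[
N_i(X)\,f(N(X)-e_i)=\sum_{\gamma}f(N(X)-e_i),
\]
where $\gamma$ runs over the saddle connections of $X$ with length in $[a_i/g,b_i/g]$. All terms are non-negative. We keep only those for which $(X,\gamma)=\Psi_{p,q}(Y,\sigma)$ for some simple zeros $p<q$ and some $(Y,\sigma)\in\Omega$. Note that $\gamma$ determines $p$ and $q$. For these terms, $N(X)-e_i=N(Y)$ by Lemma~\ref{lem:opening}(i) and because the intervals are disjoint.

On each $Y\in\Hiso$, the endpoints of the segments $\sigma$ with length in $[a_i/g,b_i/g]$ fill a region of area $3\pi(b_i^2-a_i^2)/g^2$, as the cone angle at $z$ is $6\pi$. Hence Lemma~\ref{lem:opening}(ii) gives
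\[
\int_{\calH}N_if(N-e_i)\;\geq\;\binom{2g-2-2K}{2}\cdot\frac{3\pi(b_i^2-a_i^2)}{g^2}\cdot\int_{\Hiso}f(N).
\]
Dividing by $\Vol(\calH)$ and using $f\leq1$, we obtain
\[
\EE_{g,K}\big(N_if(N-e_i)\big)\geq\lambda_{i,g}\Big(\EE_{g,K+1}\big(f(N)\big)-\PP_{g,K+1}(\calH'\smallsetminus\Hiso)\Big),
\]
where, by \eqref{eq:ratio},
\[
\lambda_{i,g}=\binom{2g-2-2K}{2}\cdot\frac{3\pi(b_i^2-a_i^2)}{g^2}\cdot\frac{\Vol(\calH')}{\Vol(\calH)}
\;\longrightarrow\;2\cdot3\pi(b_i^2-a_i^2)\cdot\frac43=\lambda_i.
\]
Finally, $\PP_{g,K+1}(\calH'\smallsetminus\Hiso)\to0$ by Lemma~\ref{lem:first}(ii) with $R=6B$. Neither limit involves $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:criterion} to the vector $N$ on the strata $\calH_{g,K}$. Integrability and hypothesis \eqref{eq:upper} hold by Lemma~\ref{lem:first}(i), and hypothesis \eqref{eq:lower} is Proposition~\ref{prop:lower}. Since $\calH_{g,0}=\calH_g$, the theorem follows.
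\end{proof}

\begin{thebibliography}{MRR26}

\bibitem[Agg19]{Agg19}
A.~Aggarwal, \emph{Large genus asymptotics for Siegel--Veech constants}, Geom. Funct. Anal. \textbf{29} (2019), 1295--1324.

\bibitem[Agg20]{Agg20}
A.~Aggarwal, \emph{Large genus asymptotics for volumes of strata of Abelian differentials}, with an appendix by A.~Zorich, J. Amer. Math. Soc. \textbf{33} (2020), 941--989.

\bibitem[BHJ92]{BHJ}
A.~D.~Barbour, L.~Holst, and S.~Janson, \emph{Poisson approximation}, Oxford University Press, 1992.

\bibitem[Che75]{Chen}
L.~H.~Y.~Chen, \emph{Poisson approximation for dependent trials}, Ann. Probab. \textbf{3} (1975), 534--545.

\bibitem[CM26]{CM}
R.~Cao and A.~Martinez de la Rosa, \emph{Clusters of zeros on random translation surfaces of large genus}, arXiv:2612.37757 (2026).

\bibitem[EM01]{EM}
A.~Eskin and H.~Masur, \emph{Asymptotic formulas on flat surfaces}, Ergodic Theory Dynam. Systems \textbf{21} (2001), 443--478.

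\bibitem[EMZ03]{EMZ}
A.~Eskin, H.~Masur, and A.~Zorich, \emph{Moduli spaces of Abelian differentials: the principal boundary, counting problems, and the Siegel--Veech constants}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{97} (2003), 61--179.

\bibitem[FS26]{FS}
K.~Fu and A.~Sanchez, \emph{Point processes and gap statistics for translation surfaces}, arXiv:2610.17277 (2026).

\bibitem[KZ03]{KZ}
M.~Kontsevich and A.~Zorich, \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. \textbf{153} (2003), 631--678.

\bibitem[Mas82]{Mas82}
H.~Masur, \emph{Interval exchange transformations and measured foliations}, Ann. of Math. (2) \textbf{115} (1982), 169--200.

\bibitem[MP19]{MP}
M.~Mirzakhani and B.~Petri, \emph{Lengths of closed geodesics on random surfaces of large genus}, Comment. Math. Helv. \textbf{94} (2019), 869--889.

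\bibitem[MRR26]{MRR}
H.~Masur, K.~Rafi, and A.~Randecker, \emph{Lengths of saddle connections on random translation surfaces of large genus}, Comment. Math. Helv. (2026), DOI 10.4171/CMH/623; arXiv:2412.08727.

\bibitem[Ran25]{Ran}
A.~Randecker, \emph{Large-genus asymptotics of saddle connection Siegel--Veech constants}, arXiv:2505.23711 (2025).

\bibitem[Vee82]{Vee82}
W.~A.~Veech, \emph{Gauss measures for transformations on the space of interval exchange maps}, Ann. of Math. (2) \textbf{115} (1982), 201--242.

\bibitem[Vee98]{Vee98}
W.~A.~Veech, \emph{Siegel measures}, Ann. of Math. (2) \textbf{148} (1998), 895--944.

\end{thebibliography}

\end{document}
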